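\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,geometry}

\title{The universal covering of a finite dimensional algebra\\ and its derived invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\w}[1]{\widetilde{#1}}
\newcommand{\Fl}{F_{\lambda}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mod}{Mod}
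\DeclareMathOperator{\md}{mod}

\begin{document}
\maketitle

\begin{abstract}
A finite dimensional algebra need not have a universal Galois covering. We show that it always has a canonical covering which is a finite composition of Galois coverings. This covering dominates every Galois covering whose group is free or torsion-free abelian, or belongs to a larger class which we describe. Derived equivalent algebras have derived equivalent canonical coverings. For a piecewise hereditary algebra of type $Q$ one recovers the universal covering of Le Meur. Examples show that the canonical covering is not Galois in general, and that uniqueness fails if groups with torsion are admitted.
\end{abstract}

\section*{Introduction}

Fix an algebraically closed field $k$ of any characteristic. By an algebra we mean a basic, connected, finite dimensional $k$-algebra $A$, regarded as a $k$-category with finitely many objects. Covering theory (\cite{bg,gabriel,riedtmann}) studies $A$ through a Galois covering $\C\to A$, where the category $\C$ is usually infinite but simpler than $A$. The method works best when there is a largest covering, playing the part of the universal cover of a space.

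In \cite{lemeur}, Le Meur asks two questions about an arbitrary algebra $A$. Does $A$ have a universal covering? Are its coverings determined by the derived category $\D^b(\md A)$? He answers both positively for piecewise hereditary algebras, and the group he obtains is free. Universal Galois coverings are also known for standard representation-finite algebras (\cite{gabriel}), and under restrictions on the quiver (\cite{lemeur2,lemeur3}). For a general algebra one has a Galois covering for each presentation by quiver and relations (\cite{green,mvp}), but it depends on the presentation. The abelian part of the theory is governed by tori of automorphisms and of derivations (\cite{brd,ps}). It is carried along derived equivalences by the results of Huisgen-Zimmermann and Saor\'in \cite{hs} and of Rouquier \cite{rouquier}.

Taken literally, the first question has a negative answer. A familiar example, in characteristic different from $2$, is
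\[
k[x,y]/(x^2,y^2)\simeq k[u,v]/(uv,u^2+v^2).
\]
The two presentations give Galois coverings by simply connected categories. Their groups are $\Z^2$ and the group $\langle u,v\mid u^2=v^2\rangle$ of the Klein bottle, so there is no universal Galois covering. Nevertheless the two covering categories are isomorphic. We prove that this is a general phenomenon. Once the universal covering is no longer required to be Galois, it exists for every algebra and it is a derived invariant.

To state this we need some terminology. Call a group \emph{$\Q$-indicable} if each of its non-trivial subgroups has a non-zero homomorphism to $\Q$; this is a variant of a notion of Higman \cite{higman}. The class contains free groups and torsion-free abelian groups, and it is closed under subgroups, extensions and products. A Galois covering $F\colon\C'\to\C$ is \emph{elementary} if its group is $\Q$-indicable and $\C$ has a grading by a torsion-free abelian group such that each space $F\C'(x,y)$ is a sum of homogeneous components of $\C(Fx,Fy)$. Every Galois covering with torsion-free abelian group is elementary. A \emph{tower} of length $l$ is a composition of $l$ elementary coverings. A category is \emph{terminal} if it has no Galois covering with non-trivial $\Q$-indicable group. All these categories are connected and locally bounded. Our main result is the following.

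\begin{Thm}\label{thm1}
Let $A$ be any algebra. There is a tower $\w A\to A$, of length at most $\dim_kA$, with the following properties.
\begin{enumerate}
\item[(a)] The category $\w A$ is terminal.
\item[(b)] For every tower $\C\to A$ there is a tower $\w A\to\C$ which commutes with the projections to $\ob(A)$. It is an isomorphism if $\C$ is terminal.
\item[(c)] Every Galois covering of $A$ with $\Q$-indicable group is a tower, so that (b) applies to it.
\item[(d)] The automorphisms of $\w A$ which commute with $\ob(\w A)\to\ob(A)$ act transitively on each fibre.
\end{enumerate}
\end{Thm}

By (a) and (b), the category $\w A$ and its projection to $\ob(A)$ are unique up to isomorphism. We call $\w A$ the \emph{universal covering} of $A$. Our second theorem concerns the second question. The \emph{graph} of a category has its objects as vertices, two of them being adjacent when there is a non-zero morphism between them.

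\begin{Thm}\label{thm2}
Let $T$ be a basic tilting complex over an algebra $A$, and let $B=\End(T)$. The indecomposable summands of $T$ lift to $\w A$, and their lifts form a tilting subcategory isomorphic to $\w B$. Consequently
\[
\D^b(\md\w A)\simeq\D^b(\md\w B).
\]
Moreover, the graphs of $\w A$ and $\w B$ are quasi-isometric.
\end{Thm}

No hypothesis is made on $A$ or on $T$. Together, the two theorems give a statement in purely classical terms.

\begin{Cor}\label{cor3}
Let $\C\to A$ and $\C'\to B$ be Galois coverings of algebras by simply connected categories, with $\Q$-indicable groups $G$ and $G'$.
\begin{enumerate}
\item[(a)] If $A\simeq B$, then $\C\simeq\C'$.
\item[(b)] If $A$ and $B$ are derived equivalent, then so are $\C$ and $\C'$, and the groups $G$ and $G'$ are quasi-isometric.
\end{enumerate}
\end{Cor}

The example above shows that $G$ and $G'$ need not be isomorphic. Our last theorem shows that non-Galois coverings cannot be avoided in Theorem~\ref{thm1}, and that torsion cannot be allowed.

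\begin{Thm}\label{thm4}
Over every algebraically closed field there exist:
\begin{enumerate}
\item[(a)] a triangular algebra $A$ which has a universal Galois covering, with group $\Z$, and such that there is no Galois covering $\w A\to A$;
\item[(b)] a triangular algebra with two Galois coverings by non-isomorphic simply connected categories, one with free group and one with finite cyclic group.
\end{enumerate}
\end{Thm}

The results have the following limits. We say nothing about torsion-free groups which are not $\Q$-indicable. A terminal category need not be simply connected: for instance, Ignatev's answer to a question of Skowro\'nski includes an algebra with $\mathrm{HH}^1=0$ and a double covering (\cite{ignatev}). So we do not prove that simple connectedness is a derived invariant. Finally, the commutativity in Theorem~\ref{thm1}(b) is asserted on objects only. In \cite{lemeur} the corresponding diagram commutes up to an automorphism of $A$ which fixes the objects, and here such an automorphism intervenes at each level of the tower.

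Let us outline the proofs. The automorphisms of an infinite category $\C$ which fix its objects form a projective limit of algebraic groups. We show that the conjugacy of maximal tori survives in the limit. This provides a largest elementary covering $D\C\to\C$. The category $D\C$ may have tori which do not come from $\C$, so the construction has to be repeated. By conjugacy again, every automorphism of $\C$ can be corrected so that it lifts to $D\C$. Hence the categories $A,DA,D^2A,\dots$ all satisfy (d), although they need not be Galois over $A$. This homogeneity forces the sequence to stop, and $\w A$ is its last term.

For Theorem~\ref{thm2} we transport coverings along tilting complexes, as do Asashiba \cite{asashiba} and Le Meur \cite{lemeur}. Instead of mutations we use two known ideas. The first is that rigid complexes are gradable (compare \cite{hs,rouquier}). The second is Howie's method of towers of infinite cyclic coverings (\cite{howie}).

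Section~\ref{s1} contains the definitions and the proof of Theorem~\ref{thm1}(c). Section~\ref{s2} lifts rigid complexes along Galois coverings. Section~\ref{s3} deals with tori. In Section~\ref{s4} we construct $D\C$ and finish the proof of Theorem~\ref{thm1}. Theorem~\ref{thm2} and Corollary~\ref{cor3} are proved in Section~\ref{s5}. Section~\ref{s6} treats particular cases and proves Theorem~\ref{thm4}.

\section{Definitions and notations}\label{s1}

\paragraph{Categories and Galois coverings.}
A $k$-category $\C$ is \emph{locally bounded} if distinct objects are not isomorphic, the algebras $\C(x,x)$ are local, and $\sum_y(\dim\C(x,y)+\dim\C(y,x))$ is finite for each $x$. The categories denoted by $\C,\C',\dots$ are locally bounded and connected. Their graphs are therefore locally finite, and they have at most countably many objects. We write $\Mod\C$ for the category of right $\C$-modules and $\md\C$ for that of the finite dimensional ones.

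A functor $F\colon\C'\to\C$ is a \emph{Galois covering with group $G$} if $G$ acts on $\C'$, freely on objects, if $Fg=F$ for all $g\in G$, and if $F$ induces bijections
\[
\ob(\C')/G\to\ob(\C)\qquad\text{and}\qquad\bigoplus_{g\in G}\C'(x,gy)\to\C(Fx,Fy).
\]
For a subgroup $H$ of $G$, the quotient $\C'/H$ is locally bounded (\cite{gabriel}) and $F$ factors through it. If $K$ is normal in $H$, then $\C'/K\to\C'/H$ is Galois with group $H/K$. We call $\C$ \emph{simply connected} if all its Galois coverings have trivial group.

A \emph{toral grading} of $\C$ is a grading by a torsion-free abelian group. Its \emph{pieces} are the non-zero homogeneous components of the spaces $\C(x,y)$. A piece of $\C(x,x)$ of non-zero degree consists of nilpotent elements.

There are two basic kinds of elementary coverings $F\colon\C'\to\C$.
\begin{enumerate}
\item[($E_1$)] The group $G$ is torsion-free abelian. Choose an object $s(x)$ over each object $x$, and grade $\C$ by $\C(x,y)_g=F\C'(s(x),g\,s(y))$.
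\item[($E_2$)] The group $G$ is $\Q$-indicable and each $F\C'(x,y)$ is either $0$ or $\C(Fx,Fy)$. Use the trivial grading.
\end{enumerate}

\paragraph{$\Q$-indicable groups.}
A $\Q$-indicable group is torsion-free, and each of its non-trivial finitely generated subgroups maps onto $\Z$. Since the class is closed under subgroups and products, any group $\pi$ has a smallest normal subgroup $R(\pi)$ with $\Q$-indicable quotient. This subgroup is characteristic, and
\begin{equation}\label{eq:R}
\Hom(R(\pi),\Q)=0.
\end{equation}
Indeed, let $R_1$ be the intersection of the kernels of all homomorphisms $R(\pi)\to\Q$. It is normal in $\pi$, and $\pi/R_1$ is an extension of two $\Q$-indicable groups. So $R_1=R(\pi)$.

For a group $G$ we define characteristic subgroups $G^{(\alpha)}$ indexed by ordinals. Put $G^{(0)}=G$. Let $G^{(\alpha+1)}$ be the intersection of the kernels of all homomorphisms $G^{(\alpha)}\to\Q$, and take intersections at limit ordinals. The factors $G^{(\alpha)}/G^{(\alpha+1)}$ are torsion-free abelian. It follows that $G^{(\alpha)}/G^{(\beta)}$ is $\Q$-indicable for $\alpha\leqslant\beta$: given a non-trivial subgroup, consider the first term of the series which does not contain it.

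If $G$ is $\Q$-indicable, the series reaches the trivial group. Each $g\neq1$ then has a \emph{level}, namely the ordinal $\alpha$ such that $g\in G^{(\alpha)}\setminus G^{(\alpha+1)}$.

\begin{prop}\label{prop:tower}
Let $F\colon\C'\to\C$ be a Galois covering with $\Q$-indicable group $G$. Assume that the action of $G$ on $\ob(\C')$ extends to a group $L$ containing $G$ as a normal subgroup, that $L$ has finitely many orbits, and that $L$ preserves the relation $\C'(x,y)\neq0$. Then $F$ is a tower.
\end{prop}

\begin{proof}
Consider the triples $(x,y,g)$ with $g\in G$, $\C'(x,y)\neq0$ and $\C'(x,gy)\neq0$. For a given $x$ there are finitely many of them. The group $L$ acts on them by $(x,y,g)\mapsto(lx,ly,lgl^{-1})$, with finitely many orbits. Let $\Delta$ be the set of elements $g$ which occur. Conjugation by $L$ preserves levels, so the elements of $\Delta\setminus\{1\}$ have only finitely many levels $\alpha_1<\dots<\alpha_r$. Factor $F$ according to the chain
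\[
G\supseteq G^{(\alpha_1)}\supseteq G^{(\alpha_1+1)}\supseteq G^{(\alpha_2)}\supseteq\dots\supseteq G^{(\alpha_r+1)}\supseteq1.
\]
Let $M\supseteq N$ be consecutive terms. If they are $G^{(\alpha_i)}\supseteq G^{(\alpha_i+1)}$, then $\C'/N\to\C'/M$ is of kind ($E_1$). Otherwise $\Delta\cap M\subseteq N$. The non-zero terms of a morphism space $\bigoplus_{g\in M}\C'(x,gy)$ of $\C'/M$ are then indexed by elements of a single coset of $N$. Hence $\C'/N\to\C'/M$ is of kind ($E_2$).
\end{proof}

When $\C$ is an algebra we may take $L=G$. This proves Theorem~\ref{thm1}(c).

\section{Covering techniques for rigid complexes}\label{s2}

Let $\per\C$ be the homotopy category of bounded complexes of finite sums of modules $\C(-,x)$. It is $\Hom$-finite and Krull--Schmidt. Each object is represented by a \emph{minimal} complex, whose differentials are matrices of non-invertible morphisms. This complex is unique up to isomorphism of complexes. The objects $x$ occurring in it form the \emph{support}, and the total number of summands $\C(-,x)$ is the \emph{size}. An object $X$ is \emph{rigid} if $\Hom(X,X[1])=0$.

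Let $F\colon\C'\to\C$ be a Galois covering with group $G$. The push-down functor $\Fl\colon\Mod\C'\to\Mod\C$ is exact and preserves dimensions. It is left adjoint to the pull-up functor, and the pull-up of $\Fl Y$ is $\bigoplus_g{}^gY$ (\cite{bg,gabriel}). On $\per\C'$ it applies $F$ to the entries of the differentials, and it preserves minimality and size. By adjunction and compactness, $\Fl$ induces a bijection
\begin{equation}\label{eq:cov}
\bigoplus_{g\in G}\Hom({}^gX,Y)\longrightarrow\Hom(\Fl X,\Fl Y)
\end{equation}
for $X\in\per\C'$ and $Y\in\D(\Mod\C')$.

We call $X$ a \emph{lift} of $\Fl X$. Two lifts $X,Y$ of the same indecomposable object are conjugate under $G$, up to isomorphism. Indeed, by \eqref{eq:cov} the identity of $X$ is a sum of morphisms which factor through objects ${}^gY$, and $\End(X)$ is local.

\paragraph{Rigid complexes over an algebra.}
The next lemma is essentially known (\cite{hs,rouquier}). We give a proof which works in every characteristic.

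\begin{lem}\label{lem:rigid}
Let $\Lambda$ be a locally bounded category with finitely many objects, not necessarily connected, and let $X\in\per\Lambda$ be rigid.
\begin{enumerate}
\item[(a)] If a connected algebraic group $H$ acts algebraically on $\Lambda$ and fixes the objects, then ${}^hX\simeq X$ for all $h\in H$.
\item[(b)] If $X$ is indecomposable and $\Lambda'\to\Lambda$ is a Galois covering with group $\Z$, then $X$ has a lift in $\per\Lambda'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X=(P,d)$ as a minimal complex. Let $\mathcal V$ be the variety of all differentials on $P$. The connected group $U=\prod_i\Aut(P^i)$ acts on $\mathcal V$. The tangent space at $d$ consists of morphisms of complexes $X\to X[1]$, and the differential of the orbit map has as its image the null-homotopic ones. Since $X$ is rigid, the orbit $Ud$ is open.

The group $H$ acts on $\mathcal V$ and permutes the open $U$-orbits. These are pairwise disjoint, so the connected set $Hd$ lies in $Ud$. This proves (a).

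In (b), the covering defines a $\Z$-grading of $\Lambda$. So $\Gm$ acts on $\Lambda$, and $U\rtimes\Gm$ acts on the vector space $P$. By (a), the stabiliser of $d$ in $U\rtimes\Gm$ maps onto $\Gm$. So does a maximal torus of this stabiliser. Hence the stabiliser has a one-parameter subgroup whose projection to $\Gm$ is $t\mapsto t^N$, with $N\geqslant1$.

The weight spaces $P_j$ of this subgroup satisfy $dP_j\subseteq P_j$ and $P_j\Lambda_i\subseteq P_{j+Ni}$. Grouping the weights by their class modulo $N$ decomposes the complex $X$, so only one class occurs. After shifting the weights and dividing them by $N$, we see that $X$ is a complex of graded modules. Its terms are projective, hence are sums of shifts of the graded modules $\Lambda(-,x)$. Such a complex is the push-down of an object of $\per\Lambda'$.
\end{proof}

\paragraph{Lifting along a Galois covering.}
The following proof adapts the tower argument of \cite{howie}.

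\begin{prop}\label{prop:lift}
Let $F\colon\C'\to\C$ be a Galois covering with $\Q$-indicable group $G$. Every indecomposable rigid object $X$ of $\per\C$ has a lift in $\per\C'$.
\end{prop}

\begin{proof}
Consider the pairs $(H,Y)$ where $H$ is a subgroup of $G$, and $Y\in\per(\C'/H)$ is indecomposable and rigid, has the same size as $X$, and has image isomorphic to $X$ in $\per\C$. One such pair is $(G,X)$. Let $\Sigma$ be the full subcategory of $\C'/H$ on $\supp Y$. It is connected, and its number of objects is at most the size of $X$. Choose the pair so that this number is maximal and, subject to this, $\dim_k\Sigma$ is minimal.

Let $\Sigma'$ be a connected component of the full preimage of $\Sigma$ in $\C'$, and let $H'$ be its stabiliser in $H$. Then $\Sigma'\to\Sigma$ is a Galois covering with group $H'$. The full subcategory $\Sigma'/H'$ of $\C'/H'$ maps isomorphically onto $\Sigma$, so we may assume that $H=H'$. Now $H$ acts freely, with finitely many orbits, on the connected locally finite graph of $\Sigma'$. It is therefore finitely generated.

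Suppose that $H\neq1$. Then $H$ has a normal subgroup $K$ with $H/K\simeq\Z$. By \ref{lem:rigid}(b), $Y$ has a lift $Y_1$ over the full subcategory $\Sigma'/K$ of $\C'/K$. It is rigid by \eqref{eq:cov}, so $(K,Y_1)$ is one of our pairs.

Let $\Sigma_1$ be the full subcategory on $\supp Y_1$. The functor $\Sigma_1\to\Sigma$ is faithful and surjective on objects. By the choice of $(H,Y)$ it is an isomorphism. As $\Sigma'/K\to\Sigma$ is a Galois covering, there is then no non-zero morphism between an object of $\Sigma_1$ and an object of $\Sigma'/K$ outside $\Sigma_1$. This is absurd, because $\Sigma'/K$ is connected and infinite. Hence $H=1$, and $Y$ is the required lift.
\end{proof}

\paragraph{Tilting subcategories.}
A \emph{tilting subcategory} of $\per\C$ is a full, locally bounded subcategory $\T$ which generates $\per\C$ as a thick subcategory and satisfies $\Hom(T,T'[i])=0$ for $T,T'\in\T$ and $i\neq0$. It is connected, since otherwise $\per\C$, and with it $\C$, would split into two orthogonal parts.

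By the theorem of Rickard and Keller (\cite{rickard}, \cite[9.2]{keller}), there is then a triangle equivalence $\D(\Mod\T)\to\D(\Mod\C)$ sending $\T(-,T)$ to $T$. Its inverse identifies $\C$ with a tilting subcategory of $\per\T$.

\begin{prop}\label{prop:tilt}
Let $F\colon\C'\to\C$ be a Galois covering with $\Q$-indicable group $G$, and let $\T$ be a tilting subcategory of $\per\C$. The lifts of the objects of $\T$, taken up to isomorphism, form a tilting subcategory $\T'$ of $\per\C'$, and $\Fl$ induces a Galois covering $\T'\to\T$ with group $G$.
\end{prop}

\begin{proof}
By \ref{prop:lift}, each $T\in\T$ has a lift $T'$, and we may assume that $T=\Fl T'$. Let $\T'$ be the full subcategory formed by all the ${}^gT'$. If ${}^gT'\simeq T'$, then $g$ permutes the finite non-empty set $\supp T'$. Since $G$ is torsion-free and acts freely, this forces $g=1$. So the objects of $\T'$ are indecomposable and pairwise non-isomorphic. By \eqref{eq:cov}, $\T'$ is locally bounded, it has no morphisms of non-zero degree, and $\T'/G\simeq\T$.

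Let $Y\in\D(\Mod\C')$ be such that $\Hom(X,Y[i])=0$ for all $X\in\T'$ and all $i$. Then $\Fl Y=0$ by \eqref{eq:cov}, and so $Y=0$. Thus $\T'$ is a set of compact generators, and its thick closure is $\per\C'$ (\cite[5.3]{keller}).
\end{proof}

Since the relation between $\C$ and $\T$ is symmetric, we obtain the following.

\begin{cor}\label{cor:terminal}
A tilting subcategory of $\per\C$ is terminal if and only if $\C$ is terminal.
\end{cor}

\section{Maximal toral gradings}\label{s3}

For a finite full subcategory $\Lambda$ of $\C$, let $H(\Lambda)$ be the identity component of the algebraic group of automorphisms of $\Lambda$ which fix the objects. Let $\Aut^0(\C)$ be the group of automorphisms of $\C$ which fix the objects and whose restriction to every such $\Lambda$ lies in $H(\Lambda)$. By \ref{lem:rigid}(a),
\begin{equation}\label{eq:fix}
{}^{\varphi}X\simeq X\qquad\text{for all }\varphi\in\Aut^0(\C)\text{ and all rigid }X\in\per\C.
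\end{equation}

We use two facts about connected linear algebraic groups (\cite[11.3, 11.14]{borel}). Any torus is conjugate to a subtorus of a given maximal torus. A surjective homomorphism maps maximal tori onto maximal tori.

\begin{prop}\label{prop:max}
The category $\C$ has a toral grading $\Gamma$ with the following property. For every toral grading $\Gamma'$ there exists $\varphi\in\Aut^0(\C)$ which maps each piece of $\Gamma$ into a piece of $\Gamma'$.
\end{prop}

\begin{proof}
Write $\C$ as the union of finite full subcategories $\emptyset=\Lambda_0\subseteq\Lambda_1\subseteq\cdots$. For fixed $n$ and $m\geqslant n$, the images of the restriction maps $H(\Lambda_m)\to H(\Lambda_n)$ form a decreasing sequence of closed connected subgroups. Let $G_n$ be its eventual value. The restriction maps $\rho_n\colon G_{n+1}\to G_n$ are surjective, and any compatible sequence of elements $g_n\in G_n$ defines an element of $\Aut^0(\C)$.

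By the two facts above, we can choose maximal tori $T_n\subseteq G_n$ inductively so that $\rho_n(T_{n+1})=T_n$. Their character groups form an increasing sequence, whose union is torsion-free. The weight spaces of the $T_n$ define a grading $\Gamma$ of $\C$ by this union.

Let $\Gamma'$ be a toral grading, and let $X_n$ be the free abelian group generated by the degrees which occur in $\Lambda_n$. The torus $\Hom(X_n,k^*)$ acts on $\Lambda_n$, and its weight spaces are the pieces of $\Gamma'$. Let $S_n$ be its image in $H(\Lambda_n)$. Since $k^*$ is divisible, restriction maps $S_{n+1}$ onto $S_n$. In particular $S_n\subseteq G_n$. It suffices to find a compatible sequence $(g_n)$ such that $g_n^{-1}S_ng_n\subseteq T_n$.

Suppose that $g_n$ has been found, and choose $g\in G_{n+1}$ with $\rho_n(g)=g_n$. The torus $g^{-1}S_{n+1}g$ lies in
\[
P=\rho_n^{-1}(T_n)=(\ker\rho_n)\,T_{n+1},
\]
and $T_{n+1}$ is a maximal torus of the identity component of $P$. So there is $p\in P$ with $(gp)^{-1}S_{n+1}(gp)\subseteq T_{n+1}$. Write $p=\kappa t$ with $\kappa\in\ker\rho_n$ and $t\in T_{n+1}$. Then $g_{n+1}=g\kappa$ has the required properties.
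\end{proof}

A grading $\Gamma$ as in \ref{prop:max} will be called \emph{maximal}.

\begin{cor}\label{cor:correct}
Let $\Gamma$ be maximal, and let $\alpha$ be any automorphism of $\C$, possibly moving the objects. There exists $\varphi\in\Aut^0(\C)$ such that $\varphi^{-1}\alpha$ permutes the pieces of $\Gamma$.
\end{cor}

\begin{proof}
Let $p(x,y)$ be the number of pieces of $\Gamma$ in $\C(x,y)$. Some $\varphi\in\Aut^0(\C)$ maps each piece of $\Gamma$ into a piece of the grading transported by $\alpha$. Hence $p(\alpha x,\alpha y)\geqslant p(x,y)$ for all $x,y$. The same argument for $\alpha^{-1}$ gives equality. So $\varphi$ maps pieces onto pieces.
\end{proof}

\section{The largest elementary covering}\label{s4}

\paragraph{Coverings attached to a grading.}
The following construction is a version of those in \cite{green,mvp}. Let $\Gamma$ be a toral grading of $\C$. Define a connected $2$-complex $K(\Gamma)$ as follows.
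\begin{itemize}
\item Its vertices are the objects of $\C$.
\item Each piece $V\subseteq\C(x,y)$ gives an edge $[V]$ from $x$ to $y$.
\item Each pair of composable pieces with $WV\neq0$ gives a $2$-cell expressing $[W][V]=[Z]$, where $Z$ is the piece containing $WV$.
\end{itemize}
Let $\Pi$ be its fundamental groupoid. Fix an object $x_0$ and put $\pi=\Pi(x_0,x_0)$. The piece containing an identity morphism is trivial in $\Pi$. The degree defines a morphism $\deg$ from $\Pi$ to the grading group.

For a normal subgroup $N$ of $\pi$, define a category $\C_N$. Its objects are the pairs $(x,c)$ with $c\in\Pi(x_0,x)/N$. The space of morphisms from $(x,c)$ to $(y,c')$ is the sum of the pieces $V\subseteq\C(x,y)$ such that $[V]c=c'$. Composition is that of $\C$.

This category is connected. An invertible element of $\C(x,x)$ has a non-zero component of degree $0$, so distinct objects of $\C_N$ are not isomorphic, and $\C_N$ is locally bounded. The projection $\C_N\to\C$ is a Galois covering with group $\pi/N$. For $N'\subseteq N$, the projection $\C_{N'}\to\C_N$ is a Galois covering with group $N/N'$. It is elementary if $N/N'$ is $\Q$-indicable, because $\Gamma$ induces a toral grading of $\C_N$.

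\begin{lem}\label{lem:class}
Let $F\colon\C'\to\C$ be a Galois covering with group $G$ such that each $F\C'(x,y)$ is a sum of pieces of $\Gamma$. Then $\C'$ is isomorphic over $\C$ to $\C_N$, for a normal subgroup $N$ with $\pi/N\simeq G$.
\end{lem}

\begin{proof}
Given a piece $V\subseteq\C(x,y)$ and an object $x'$ over $x$, there is a unique $y'$ over $y$ with $V\subseteq F\C'(x',y')$. Put $[V]x'=y'$. This map between fibres is $G$-equivariant, hence bijective. These maps respect the defining relations of $\Pi$. So $\Pi$ acts on $\ob(\C')$, and it acts transitively because $\C'$ is connected.

The action of $\pi$ on the fibre over $x_0$ commutes with the simply transitive action of $G$. Therefore the stabiliser $N$ of an object $x_0'$ of this fibre is normal, and $\pi/N\simeq G$. The bijection $(x,c)\mapsto cx_0'$ extends to the required isomorphism.
\end{proof}

Now choose a maximal grading $\Gamma$ of $\C$, and put
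\[
D\C=\C_{R(\pi)}.
\]
The covering $D\C\to\C$ is elementary. Since $\deg$ vanishes on $R(\pi)$, two distinct pieces of $\C(x,y)$ send a given $c$ to distinct classes. Thus \emph{every non-zero morphism space of $D\C$ is a single piece of $\Gamma$}.

\begin{lem}\label{lem:dom}
Let $F\colon\C'\to\C$ be elementary. There are elementary coverings $D\C\to\C'$ and $D\C'\to D\C$ which commute with the projections to $\ob(\C)$.
\end{lem}

\begin{proof}
By \ref{prop:max}, there is $\varphi\in\Aut^0(\C)$ such that each $\varphi^{-1}F\C'(x,y)$ is a sum of pieces of $\Gamma$. The functors $\varphi^{-1}F$ and $F$ agree on objects. By \ref{lem:class} we have $\C'\simeq\C_N$, where $\pi/N$ is $\Q$-indicable. So $R(\pi)\subseteq N$, and $D\C\to\C_N$ is elementary. The second covering is obtained by applying this result to $D\C\to\C'$.
\end{proof}

\begin{lem}\label{lem:stop}
If every non-zero morphism space of $D\C$ is a single piece for a maximal grading of $D\C$, then $D\C$ is terminal.
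\end{lem}

\begin{proof}
Under this hypothesis, the pieces of the maximal grading of $D\C$ are exactly the lifts of the pieces of $\Gamma$. Its $2$-complex is therefore the covering space of $K(\Gamma)$ with fundamental group $R(\pi)$. By \eqref{eq:R}, this group has no non-trivial $\Q$-indicable quotient. So $D(D\C)=D\C$, and by \ref{lem:dom} every elementary covering of $D\C$ has trivial group.

A Galois covering with non-trivial $\Q$-indicable group has a quotient whose group is a non-zero subgroup of $\Q$, and this quotient is elementary. Hence $D\C$ has no such covering.
\end{proof}

\begin{lem}\label{lem:aut}
Let $M$ be a group of automorphisms of $\C$ which permute the pieces of $\Gamma$. Let $F\colon D\C\to\C$ be the projection and $G$ its group. There is a group $L$ of automorphisms of $D\C$ and an exact sequence $1\to G\to L\to M\to1$ such that $F\w\alpha=\alpha F$ whenever $\w\alpha\in L$ lies over $\alpha\in M$.
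\end{lem}

\begin{proof}
Each $\alpha\in M$ acts on $\Pi$. For $w\in\Pi(x_0,\alpha x_0)$, put $\w\alpha_w(x,c)=(\alpha x,\alpha(c)w)$, and let $\w\alpha_w$ act on morphisms as $\alpha$ does. This is well defined because $R(\pi)$ is characteristic. The automorphisms $\w\alpha_w$ form a group $L$, and those with $\alpha=1$ form $G$.
\end{proof}

\paragraph{Application: proof of Theorem~\ref{thm1}.}
Put $A_0=A$ and $A_{i+1}=DA_i$. Assertion (c) was proved in Section~\ref{s1}. We prove the others in three steps.

\medskip\noindent\textbf{Step 1: homogeneity.}
We claim that the automorphisms of $A_i$ over $\ob(A)$ act transitively on the fibres of $\ob(A_i)\to\ob(A)$. This is clear for $i=0$. Assume that it holds for $i$. Since $\Aut^0(A_i)$ fixes the objects, \ref{cor:correct} shows that those automorphisms which also permute the pieces are already transitive on the fibres. Apply \ref{lem:aut} to the group $M$ which they form. The resulting group $L$ is transitive on the fibres of $\ob(A_{i+1})\to\ob(A)$.

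\medskip\noindent\textbf{Step 2: termination.}
For each $a\in\ob(A)$ choose $x_a\in\ob(A_i)$ over $a$, and put
\[
\nu_i=\sum_{a\in\ob(A)}\#\{y\in\ob(A_i)\mid A_i(x_a,y)\neq0\}.
\]
By Step 1, this number does not depend on the choices. We have $\sum_y\dim A_i(x_a,y)=\sum_b\dim A(a,b)$, so $1\leqslant\nu_i\leqslant\dim_kA$.

By the construction of $D$, the number $\nu_{i+1}$ counts the pieces of $A_i$ which start at the objects $x_a$. Hence $\nu_{i+1}\geqslant\nu_i$. Since the $x_a$ are arbitrary, equality implies that every non-zero morphism space of $A_i$ is a single piece.

There is therefore an index $e$ with $1\leqslant e\leqslant\dim_kA$ and $\nu_e=\nu_{e+1}$. By \ref{lem:stop}, the category $\w A=A_e=DA_{e-1}$ is terminal. This proves (a) and (d).

\medskip\noindent\textbf{Step 3: the universal property.}
Let $\C=\C_l\to\dots\to\C_0=A$ be a tower. Applying \ref{lem:dom} $e$ times to each step, we obtain elementary coverings
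\[
D^e\C_l\to\dots\to D^e\C_1\to D^e\C_0=\w A
\]
which commute with the projections to $\ob(A)$. Since $\w A$ is terminal, they are all isomorphisms, as one sees by going from right to left. The required tower is $\w A\simeq D^e\C\to\C$. If $\C$ is terminal, each of its steps is an isomorphism. This proves (b).\qed

\section{Correspondence between universal coverings}\label{s5}

Let $T$ be a basic tilting complex over $A$. Its indecomposable summands form a tilting subcategory $\T_0$ of $\per A$, which we identify with $B=\End(T)$. Keep the categories $A_i$ of the preceding section, and let $G_i$ be the group of $A_{i+1}\to A_i$. By \ref{prop:tilt}, successive lifting gives tilting subcategories $\T_i\subseteq\per A_i$ and Galois coverings $\T_{i+1}\to\T_i$ with groups $G_i$.

These coverings need not be elementary. To see that they are towers we use homogeneity once more. Let $J_i$ be the group of automorphisms of $A_i$ which permute the isomorphism classes of the objects of $\T_i$. It acts on $\ob(\T_i)$ and preserves the dimensions of the morphism spaces.

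\begin{lem}\label{lem:hom}
For every $i$, the group $J_i$ has finitely many orbits on $\ob(\T_i)$, and $\T_{i+1}\to\T_i$ is a tower.
\end{lem}

\begin{proof}
The first assertion is clear for $i=0$. Assume that it holds for $i$. Let $M\subseteq J_i$ be the subgroup of automorphisms which permute the pieces of $A_i$. By \eqref{eq:fix}, the group $\Aut^0(A_i)$ lies in $J_i$ and acts trivially on $\ob(\T_i)$. So $M$ and $J_i$ have the same orbits, by \ref{cor:correct}.

Let $L$ be the group obtained from $M$ by \ref{lem:aut}. If $\w\alpha\in L$ lies over $\alpha$, it sends a lift of $X\in\T_i$ to a lift of ${}^{\alpha}X$. Hence $L\subseteq J_{i+1}$. The normal subgroup $G_i$ of $L$ is transitive on the fibres of $\ob(\T_{i+1})\to\ob(\T_i)$. Therefore $L$, and with it $J_{i+1}$, has finitely many orbits on $\ob(\T_{i+1})$. Finally, \ref{prop:tower} applies to $\T_{i+1}\to\T_i$ and $L$.
\end{proof}

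\paragraph{Proof of Theorem~\ref{thm2}.}
Let $\w A=A_e$ and $\T=\T_e$. By \ref{lem:hom}, the functor $\T\to B$ is a tower. By \ref{cor:terminal}, the category $\T$ is terminal. So $\T\simeq\w B$ by Theorem~\ref{thm1}(b), and there is a triangle equivalence $\D(\Mod\w B)\simeq\D(\Mod\w A)$.

Let $Y\in\D(\Mod\w A)$, and let $\overline Y$ be its push-down to $A$. Applying \eqref{eq:cov} at each level gives
\begin{equation}\label{eq:dim}
\sum_{X\in\T,\ j\in\Z}\dim\Hom(X,Y[j])=\sum_{j\in\Z}\dim\Hom(T,\overline Y[j]).
\end{equation}
Since $T$ and $A$ generate the same thick subcategory, the right hand side is finite exactly when the total cohomology of $\overline Y$, or equivalently that of $Y$, is finite dimensional. The left hand side is the dimension of the total cohomology of the object corresponding to $Y$ over $\w B$. So the equivalence restricts to $\D^b(\md\w B)\simeq\D^b(\md\w A)$.

It remains to compare the graphs. Form a graph $\Omega$ from the disjoint union of the graphs of $\w A$ and of $\T$, by joining each $X\in\T$ to the objects of its support. An object $x$ lies in $\supp X$ if and only if $\Hom(X,S_x[j])\neq0$ for some $j$, where $S_x$ is the simple module at $x$. By \eqref{eq:dim}, each $x$ lies in at least one support and in only finitely many. So $\Omega$ is connected and locally finite. By \ref{lem:hom}, the group $J_e$ acts on $\Omega$ with finitely many orbits of vertices.

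Let $\Omega'$ be the graph of $\w A$ or that of $\T$. It is connected and $J_e$-stable, and every vertex of $\Omega$ is at distance at most $1$ from it. The pairs of vertices of $\Omega'$ at distance at most $3$ in $\Omega$ form finitely many orbits, so their distances in $\Omega'$ are bounded. Hence the inclusion of $\Omega'$ in $\Omega$ is a quasi-isometry.\qed

\paragraph{Proof of Corollary~\ref{cor3}.}
A simply connected category is terminal. So $\C\simeq\w A$ and $\C'\simeq\w B$ by Theorem~\ref{thm1}(b) and (c), which gives (a). If $A$ and $B$ are derived equivalent, then $B$ is the endomorphism algebra of a tilting complex over $A$ (\cite{rickard}), and Theorem~\ref{thm2} applies. The group $G$ acts freely, with finitely many orbits, on the graph of $\C$. It is quasi-isometric to this graph by the \v{S}varc--Milnor lemma, and likewise for $G'$. This gives (b).\qed

\section{Particular cases and examples}\label{s6}

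Write $K(\C)$ for the $2$-complex of the trivial grading. If all morphism spaces of $\C$ have dimension at most $1$, then \ref{lem:class} applies to every Galois covering of $\C$. Such a category is therefore simply connected if and only if $K(\C)$ is. For the incidence category of a poset, $K(\C)$ has the same fundamental group as the order complex.

\paragraph{Piecewise hereditary algebras.}
Let $A$ be derived equivalent to $kQ$, where $Q$ is a finite connected quiver without oriented cycles. Let $\w Q$ be the tree which covers $Q$. Then $k\w Q$ is simply connected and Galois over $kQ$, with free group $\pi_1(Q)$. By \ref{prop:tilt} and \ref{cor:terminal}, $A$ has a Galois covering with group $\pi_1(Q)$ by a terminal category. This category is $\w A$, by Theorem~\ref{thm1}.

By the main theorem of \cite{lemeur}, the universal Galois covering of $A$ is Galois over $\w A$, and its group over $\w A$ is a subgroup of a free group. This subgroup must be trivial. So the two universal coverings coincide.

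\paragraph{Derivations.}
For piecewise hereditary algebras, \cite{lemeur} characterises simple connectedness by the vanishing of $\mathrm{HH}^1$. In characteristic $0$, the category $\w A$ is recognised among all towers over $A$ by a condition of the same nature (compare \cite{brd,ps}).

\begin{prop}
Assume that $k$ has characteristic $0$. Then $\C$ is terminal if and only if every derivation of $\C$ which is diagonalisable on each morphism space is inner.
\end{prop}

\begin{proof}
Such a derivation $\delta$ is the same thing as a grading by the torsion-free group $(k,+)$. Assume that $\C$ is terminal. Then $\deg$ vanishes on $\pi$, so there are scalars $\lambda_x$ such that every piece of $\C(x,y)$ has degree $\lambda_y-\lambda_x$. Thus $\delta$ is inner.

Conversely, assume that $\C$ is not terminal. It has a Galois covering $\C'$ whose group is a non-zero subgroup of $\Q\subseteq k$. Let $\delta$ be the derivation given by the grading in ($E_1$). Suppose that $\delta(f)=a_yf-fa_x$ for $f\in\C(x,y)$, where $a_x\in\C(x,x)$. Write $a_x$ as the sum of a scalar $\lambda_x$ and a nilpotent element. The only eigenvalue of $\delta$ on $\C(x,y)$ is then $\lambda_y-\lambda_x$. So the non-constant function $g\,s(x)\mapsto g-\lambda_x$ on $\ob(\C')$ takes equal values at adjacent objects. This contradicts the connectedness of $\C'$.
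\end{proof}

In the rest of this section, $n\geqslant2$ is an integer which is invertible in $k$.

\paragraph{Proof of Theorem~\ref{thm4}(a).}
The idea, as in Zhang's twisting \cite{zhang}, is that a twist by an automorphism disappears on an infinite cyclic covering. Let $V=k^n$, and let $\sigma$ be a unipotent automorphism of $V$ with a single Jordan block. Let $Z$ be the quiver with vertices $1,2,3,4$ and arrows $1\to2$, $3\to2$, $3\to4$, $1\to4$. Put $\sigma_\gamma=\sigma$ for the last arrow $\gamma$, and $\sigma_\gamma=1$ for the others.

Define $A$ as follows. For each vertex $c$ of $Z$ it has two objects $c_0,c_1$, with $A(c_0,c_1)=V$. For each arrow $\gamma\colon c\to c'$ it has generators $\gamma_0\colon c_0\to c_0'$ and $\gamma_1\colon c_1\to c_1'$, subject to
\[
\gamma_1\,v=\sigma_\gamma(v)\,\gamma_0\qquad(v\in V).
\]
This algebra is triangular, and $K(A)$ has the fundamental group $\Z$ of a cylinder.

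Let $F\colon\C\to A$ be any Galois covering. The non-zero spaces $F\C(x,y)$ give a direct sum decomposition of each morphism space of $A$. The morphisms $\gamma_0$ and $\gamma_1$ lift, since each spans its morphism space. So the isomorphisms
\[
A(c_0,c_1)\longrightarrow A(c_0,c_1')\longleftarrow A(c_0',c_1')
\]
which they induce respect these decompositions. Going once around $Z$, we find that $\sigma$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_m$.

As $V$ is indecomposable under $\sigma$, the permutation is cyclic, say $\sigma V_j=V_{j+1}$ with indices modulo $m$. So $m$ divides $n$, and $k$ contains a primitive $m$-th root of unity $\zeta$. The automorphism acting by $\zeta^j$ on $V_j$ conjugates $\sigma$ to $\zeta\sigma$. Since $\sigma$ is unipotent, we get $m=1$.

Thus \ref{lem:class} applies to $F$ and the trivial grading. The covering $A'\to A$ with group $\Z$ which unrolls $Z$ is therefore a universal Galois covering. Moreover, in every Galois covering of $A$ there are morphism spaces of dimension $n$.

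On the other hand, let $\w Z$ be the infinite zigzag which covers $Z$, and let $\Theta$ be the quiver with two vertices and $n$ parallel arrows. Since $\w Z$ is a tree, the twists can be removed by changing the identification with $V$ at each vertex. Hence $A'\simeq k\Theta\otimes k\w Z$. Let $\w\Theta$ be the tree which covers $\Theta$. The covering
\[
k\w\Theta\otimes k\w Z\longrightarrow k\Theta\otimes k\w Z
\]
is Galois with free group, and it is elementary for the natural $\Z^n$-grading. Its source is the incidence category of a poset whose order complex is a product of two trees, so it is simply connected. By Theorem~\ref{thm1}, $\w A\simeq k\w\Theta\otimes k\w Z$. The morphism spaces of this category have dimension at most $1$, so there is no Galois covering $\w A\to A$.\qed

\paragraph{Proof of Theorem~\ref{thm4}(b).}
Let $H$ be a cyclic group of order $n$. Let $B$ be the triangular algebra with objects $1,2,3$ and $B(1,2)=B(2,3)=B(1,3)=kH$, where composition is the multiplication of $kH$. For $n=2$ this is a full subcategory of the first example in \cite{ignatev}.

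In the basis of primitive idempotents of $kH$, the algebra $B$ has arrows $a_i\colon1\to2$ and $b_i\colon2\to3$, and relations $b_ja_i=0$ for $i\neq j$. The tree which covers this quiver, with the lifted relations, gives an infinite category $\C$ which is Galois over $B$ with free group. Its morphism spaces have dimension at most $1$. Apart from cells involving identities, $K(\C)$ is obtained from the tree by attaching one triangle along each non-zero path of length $2$. So $\C$ is simply connected.

Now order $\{1,2,3\}\times H$ by $(i,g)<(j,h)$ whenever $i<j$, and let $\C'$ be the incidence category. Sending the morphism $(i,g)\to(j,h)$ to $hg^{-1}$ defines a Galois covering $\C'\to B$ with group $H$. The order complex is a join of three non-empty sets, so $\C'$ is simply connected. Since $\C'$ is finite, it is not isomorphic to $\C$.\qed

\end{document}
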